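\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Uniformly proper maps and Poincar\'e duality pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
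\maketitle

\begin{abstract}
Kapovich and Kleiner proved that an $(n-1)$-dimensional duality group $G$ which acts discretely on a coarse $PD(n)$ space $X$ is the ambient group of a $PD(n)$ pair. We replace the action by an arbitrary uniformly proper map $G\to X$. Such a map exists, for some $X$, if and only if the dualizing module of $G$ is presented by a graph on which $G$ acts by $2$-isomorphisms. Unless $G$ splits over a subgroup of homological dimension at most $n-2$, the deep complementary components of the image correspond to the peripheral cosets of a $PD(n)$ pair. If $G$ is subgroup separable, such a map exists if and only if a subgroup of finite index is the ambient group of a $PD(n)$ pair.
\end{abstract}

\section{Introduction}

The subject of this paper is the large scale position of an $(n-1)$-dimensional duality group $G$ inside a coarse $PD(n)$ space $X$, such as the universal cover of a closed aspherical $n$-manifold. Kapovich and Kleiner \cite[Theorem 1.1]{KK} showed that a discrete simplicial action of $G$ on $X$ makes $G$ the ambient group of a $PD(n)$ pair. The peripheral subgroups are the stabilizers of the deep complementary components of an orbit.

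We ask what remains when there is no action, and one is given only a uniformly proper map (a coarse embedding) $G\to X$. Now $G$ has no evident reason to permute the complementary components, and the conclusion can fail outright. The group $BS(1,2)$ maps uniformly properly to a coarse $PD(3)$ space \cite{KK}, and it contains no closed surface group. We determine exactly which duality groups admit such a map, and we show that a failure of the conclusion always comes with a splitting of $G$.

Throughout, $n\ge2$. Unless we say otherwise, $G$ is an $(n-1)$-dimensional duality group, and $D=H^{n-1}(G;\Z G)$ is its dualizing module, written as a left module. Our coarse $PD(n)$ spaces (Definition \ref{pd}) include the simplicial ones of \cite{KK} and all $PD(n)$ groups. Our $PD(n)$ pairs have at least one peripheral subgroup. For a set $V$, let $\Z_0V$ be the kernel of the augmentation $\Z V\to\Z$, and call its elements $v-v'$, $v\ne v'$, the {\em roots}.

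\begin{theorem}\label{main}
The following are equivalent.

1. $G$ admits a uniformly proper map to a coarse $PD(n)$ space.

2. There is an isomorphism of abelian groups $D\cong\Z_0V$ under which $D$ is generated by a $G$-invariant set of roots.
\end{theorem}

Regard the invariant set of roots as the edges of a graph with vertex set $V$. Then $D$ is the group of $1$-chains modulo cycles. The group $G$ permutes the edges and preserves the cycles; that is, it acts by $2$-isomorphisms in the sense of Whitney. By Bieri and Eckmann \cite{BE}, $G$ is the ambient group of a $PD(n)$ pair exactly when one can arrange that $G$ permutes {\em all} the roots, and hence the vertices. So the difference between maps and actions is the difference between $2$-isomorphisms and isomorphisms of graphs.

The next theorem concerns the given map. Its last sentence recovers the $PD(n)$ pair of Kapovich and Kleiner.

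\begin{theorem}\label{rigid}
Let $f:G\to X$ be a uniformly proper map to a coarse $PD(n)$ space, and let $R$ be large. Then the deep components of $X-N_R(f(G))$ are stable, and at least one of the following holds.

1. There is a $PD(n)$ pair $(G;H_1,\dots,H_k)$ and a bijection from $\coprod_iG/H_i$ to the set of deep components, such that $f(gH_i)$ is at uniformly bounded Hausdorff distance from the frontier of the corresponding component.

2. $G$ splits nontrivially over a subgroup of homological dimension at most $n-2$ whose image lies within bounded distance of each of two distinct deep components.

If $f$ is an orbit map of an isometric action, then 1 holds.
\end{theorem}

Recall that a group is {\em subgroup separable} if each finitely generated subgroup is an intersection of subgroups of finite index. For such groups the splittings cost only a finite index.

\begin{theorem}\label{lerf}
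Suppose $G$ is subgroup separable. Then $G$ admits a uniformly proper map to a coarse $PD(n)$ space if and only if a finite index subgroup of $G$ is the ambient group of a $PD(n)$ pair.
\end{theorem}

Neither the separability nor the passage to a subgroup can be omitted; see section \ref{appl}. In dimension three we obtain:

\begin{corollary}
Let $G$ be a nontrivial group of type $FP_2$ and cohomological dimension at most $2$ which admits a uniformly proper map to a coarse $PD(3)$ space. Then $G$ acts on a tree without a fixed point. If $G$ is subgroup separable, then it is free or contains a closed surface group.
\end{corollary}

\begin{proof}
By the theorems of Grushko and Stallings, $G$ is a free product of a free group and of one-ended groups, and the latter are $2$-dimensional duality groups \cite{Bi}. Since $PD(2)$ groups are surface groups \cite{EM,EL}, the second assertion follows from Theorem \ref{lerf}. For the first we may assume that $G$ is one-ended and that alternative 1 of Theorem \ref{rigid} holds. Then $2\chi(G)=\sum\chi(H_i)\le0$, so $G$ maps onto $\Z$.
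\end{proof}

We keep the finiteness hypothesis of \cite{KK}. The conjecture made there, that finite generation suffices for actions in dimension three, is not settled here.

Coarse Alexander duality for maps is due to Kapovich and Kleiner, who built on work of Schwartz and others. It was developed further in \cite{HST2,BO}. It identifies $D$ with $\Z_0\E$, where $\E$ is the set of deep components, but says nothing about the action of $G$. For half-spaces glued along their boundaries, the cyclic arrangement of the components is established in \cite{KK,HST2}; this is the model for our polygons. Obstructions to uniformly proper maps were given in \cite{BKK}. Groups which embed but do not act appear in \cite{KK,HST1,Sc}. In dimension three, Ha\"{\i}ssinsky \cite{Ha} and Ha\"{\i}ssinsky and Lecuire \cite{HL} obtain finite index $3$-manifold subgroups, starting from a planar boundary or from a quasi-isometry with a $3$-manifold group. Our use of separability is in their spirit. We know of no earlier general result which produces peripheral subgroups from a uniformly proper map alone.

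Theorem \ref{main} is a coarse analog of Whitney's planarity criterion \cite{Wh1}, which Carmesin \cite{Ca} extended to $2$-complexes in $3$-space. Its proof borrows ideas from Whitney's $2$-isomorphism theorem \cite{Wh2}, from Tutte's decomposition of $2$-connected graphs \cite{Tu}, and from the structure trees of Dicks and Dunwoody \cite{DD}.

Here is the idea of the proof. We call the identification $D\cong\Z_0\E$ a chart, and compare it with its $G$-translates. Any disagreement between two of these is witnessed by a pair of components $C,C'$ which cuts $\E$ in two. The part of $G$ near both $C$ and $C'$ is coarsely a subgroup, the stabilizer of the class $C-C'\in D$, although $G$ does not act on $\E$. Cuts which cross one another assemble into polygons, possibly infinite. We choose an invariant tree structure in each polygon and reorder the sides to fit it. This gives the graph of Theorem \ref{main}.

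\head{Organization of the paper.}
Sections 2--4 contain preliminaries. Section 5 shows that $G$ has a chart if and only if it maps uniformly properly to a coarse $PD(n)$ space. Section 6 introduces cuts and polygons, and section 7 constructs the graph. The three theorems are proved in section 8, and section 9 contains examples.

\section{Geometric preliminaries}

\head{Spaces.}
A {\em space} is the vertex set of a connected graph of bounded valence, with the path metric. We write $B(x,r)$ and $N_r(Y)$ for closed balls and neighborhoods. A Lipschitz map $f$ is {\em uniformly proper} if $d(f(x),f(y))\to\infty$ uniformly as $d(x,y)\to\infty$. A component of $X-N_R(K)$ is {\em deep} if it lies in no $N_{R'}(K)$. It is {\em stable} if it contains exactly one deep component of $X-N_{R'}(K)$ for each $R'\ge R$.

\head{Groups over a space.}
We use a simple form of the homological algebra over metric spaces of \cite{KK,Ma}. A {\em group over $X$} is an abelian group $M$ with subgroups $M(x)$, $x\in X$, which generate it. Put
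$$M(Y)=\sum_{y\in Y}M(y),\qquad M(x,r)=M(B(x,r)).$$
We regard $\Z$ as a group over $X$ with $\Z(x)=\Z$. A homomorphism $h:M\to M'$ is {\em local} if there is $c$ with $h(M(x))\subset M'(x,c)$ for all $x$. An exact sequence $M'\to M\to M''$ of local homomorphisms is {\em uniformly exact} if for each $r$ there is $r'$ such that, for all $x$, every element of the kernel lying in $M(x,r)$ comes from $M'(x,r')$.

The group $M$ is {\em geometric} if $M=\bigoplus M(x)$ with the $M(x)$ free of bounded rank. Its elements then have finite supports in $X$, and its {\em dual} is $\bigoplus\mathrm{Hom}(M(x),\Z)$. A local retract of a geometric group is {\em projective}. Projective groups also have duals, and transposes of local maps are local. A {\em resolution} is a uniformly exact resolution by projective groups. The comparison theorem and the horseshoe lemma hold, with local chain maps and homotopies: in the usual proofs one lifts one basis element at a time.

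\begin{lemma}\label{extend}
If $M$ has a resolution, then any uniformly exact sequence $Q_k\to\dots\to Q_0\to M\to0$ with geometric $Q_i$ can be extended by a geometric $Q_{k+1}$.
\end{lemma}

\begin{proof}
Let $S_*$ be a resolution. In degrees $\le k$ choose local chain maps $a:Q_*\to S_*$ and $b:S_*\to Q_*$ over the identity. In degrees $<k$ choose a local homotopy with $1-ba=\partial h+h\partial$. Then $\psi=1-ba-h\partial$ maps $Q_k$ into the cycles. If $z\in Q_k$ is a cycle, then $az=\partial w$ with $w$ nearby, and $z=\psi z+b\partial w$. So $Q_k\oplus S_{k+1}$ extends the sequence. Replace $S_{k+1}$ by a geometric group which retracts to it.
\end{proof}

\begin{definition}\label{pd}
$X$ is a {\em coarse $PD(n)$ space} if $\Z$ has a resolution $C_*(X)$ by geometric groups over $X$ which is locally chain homotopy equivalent to its dual $C_c^{n-*}(X)$.
\end{definition}

This is the definition of \cite{KK} with the simplicial structure forgotten. A $PD(n)$ group satisfies it, with any resolution by finitely generated free modules. By Lemma \ref{extend} we may assume that $C_1(X)\to C_0(X)$ is the chain complex of the graph.

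\section{Group theoretic preliminaries}

\head{The dualizing module.}
Put $m=n-1$, and give $G$ a left invariant word metric. A $\Z G$-module with a finite generating set $\Sigma$ is a group over $G$, in which $M(x)$ is spanned by $x\Sigma$. Module homomorphisms between such modules are local. Exact sequences of them are uniformly exact, because $M(x,r)=xM(1,r)$ is a finitely generated abelian group. Fix a resolution $P_*$ of $\Z$ of length $m$ by finitely generated projective modules. Since $G$ is a duality group, the dual complex $P^{m-*}$ is a resolution of $D$, and $D\ne0$.

\begin{lemma}\label{scalar}
Every local endomorphism of $D$ is multiplication by an integer.
\end{lemma}

\begin{proof}
Lift it to a local chain map of $P^{m-*}$. The transpose is a local chain map of $P_*$, which induces multiplication by some $\lambda$ on $\Z$. So the transpose is locally homotopic to $\lambda$. Now transpose the homotopy.
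\end{proof}

\begin{lemma}\label{pair}
Suppose $D\cong\Z_0V$ and $G$ preserves the set of all roots. Then $G$ acts on $V$, with $g(v-v')=\pm(gv-gv')$, and the stabilizers of orbit representatives make $G$ into a $PD(n)$ pair.
\end{lemma}

\begin{proof}
If $|V|\ge3$, an automorphism of $\Z_0V$ which preserves the roots is uniquely the product of a sign and a permutation. If $|V|=2$, let $G$ act trivially on $V$. In both cases $D$ is the augmentation kernel of a $G$-set, twisted by a sign character. For an $(n-1)$-dimensional duality group, this is the characterization of $PD(n)$ pairs in \cite[\S6]{BE}; see also \cite[\S V.7]{DD}.
\end{proof}

\head{Nested families.}
Two subsets $U,U'$ of a set {\em cross} if the four intersections of $U$ or $U^c$ with $U'$ or $U'^c$ are all nonempty. A family is {\em nested} if no two members cross. We use the following theorem of Dicks and Dunwoody \cite[Theorem II.2.20]{DD}. If a group acts on a connected graph and $k\ge1$, then the Boolean algebra generated by the vertex sets with at most $k$ boundary edges has an invariant nested generating family. The passage through a cube complex in the next proof follows Niblo \cite{Ni}.

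\begin{lemma}\label{nested}
Let $H$ act on a set $\Om$. Let $\mathcal W$ be an invariant family of proper nonempty subsets, closed under complements. Suppose that each member crosses at most $N$ others, and that only finitely many members lie between any two. Then the Boolean algebra generated by $\mathcal W$ has an invariant nested generating family.
\end{lemma}

\begin{proof}
By the Sageev--Roller construction \cite{Sa}, $H$ acts on a CAT(0) cube complex whose half-spaces form a poset isomorphic to $\mathcal W$. In its $1$-skeleton each half-space has at most $2^N$ boundary edges. A vertex set with finitely many boundary edges is a Boolean combination of the half-spaces dual to these edges, because intersections of half-spaces are connected. So the algebra generated by the half-spaces has an invariant nested generating family. If finitely many half-spaces have empty intersection, then two of them are disjoint, by the Helly property. Hence this algebra maps equivariantly onto the one generated by $\mathcal W$. The image of a nested family is nested.
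\end{proof}

\section{Algebraic preliminaries}

For $C\in V$, let $\phi_C:\Z_0V\to\Z$ be the coefficient of $C$. The {\em support} of an element or subgroup consists of those $C$ for which $\phi_C$ does not vanish on it. A {\em clique} is a subgroup $\Z_0V'$ with $V'\subset V$. The {\em hull} of an element or subgroup is the clique on its support. A {\em flat} is a subgroup generated by roots. It is the direct sum of the cliques on the classes of a partition of $V$, so it is a direct summand.

The {\em incidence graph} of two flats $F,F'$ has the classes of the two partitions as its vertices. Each $C\in V$ is an edge, joining the two classes which contain it. The group of $1$-cycles of this graph is $F\cap F'$, and the graph is connected if and only if $F+F'=\Z_0V$.

\section{Coarse Alexander duality and charts}

\begin{definition}
A {\em chart} is an isomorphism of abelian groups $\La:D\cong\Z_0\E$ for which there is a constant $c$ such that the hull of $D(x,r)$ lies in $D(x,r+c)$, for all $x\in G$ and $r\ge0$.
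\end{definition}

It is enough to check this for $r=1$, since the supports of $D(x,1)$ and $D(y,1)$ meet when $x,y$ are adjacent. The notion does not depend on the generating set of $D$. We use $\La$ to identify $D$ with $\Z_0\E$. Let $\E_x$ be the support of $D(x)$; it has at least two, and boundedly many, elements. For $C\in\E$ put
$$W_C=\{x\in G: C\in\E_x\}.$$

The following is a form of the coarse Alexander duality of \cite{KK}. We include the proof, since we need it for projective resolutions and with control of supports.

\begin{proposition}\label{alexander}
Let $f:G\to X$ be a uniformly proper map to a coarse $PD(n)$ space. For large $R$, the deep components of $X-N_R(f(G))$ are stable, and they form the set $\E$ of a chart. The frontier of $C\in\E$ is at uniformly bounded Hausdorff distance from $f(W_C)$.
\end{proposition}

\begin{proof}
Write $N_R=N_R(f(G))$. Choose $\pi:X\to G$ so that $f\pi$ is a nearest point projection. Induction on the degree gives augmentation preserving chain maps $f_\#:P_*\to C_*(X)$ and $\pi_\#:C_*(X)\to P_*$, and a homotopy $h$ from $f_\#\pi_\#$ to the identity. Here $f_\#$ stays within bounded distance of $f$. On each $N_R$, the maps $\pi_\#$ and $h$ stay within bounded distance of $\pi$ and of the identity, with bounds depending on $R$. The map $\pi_\#f_\#$ is local, hence locally homotopic to the identity. The transposes $\pi^\#,h^\#$ take finitely supported cochains to cochains whose support meets each $N_R$ in a finite set.

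Let $\mu:C_c^{n-*}(X)\to C_*(X)$ and $\bar\mu$ be inverse local equivalences. Define a homomorphism $b$ from the reduced $0$-cycles of $X$ to $D$ by $b(\partial\gamma)=[f^\#\bar\mu\gamma]$. It is well defined since $H_1(X)=0$. There is $R_0$ such that $b(\partial\gamma)=0$ whenever $\gamma$ is supported outside $N_{R_0}$. We claim:

\smallskip
(i) For each $R$ there is $R'$ such that a cycle $z$ supported outside $N_{R'}$ with $b(z)=0$ bounds outside $N_R$.

(ii) For each $R$ there is $r$ such that every element of $D(x,1)$ equals $b(z)$ for some $z$ supported in $B(f(x),r)-N_R$.

(iii) For each $r$ there is $r'$ such that $b(z)\in D(x,r')$ whenever $z$ is supported in $B(f(x),r)$.

\smallskip
Assertion (iii) is clear. For (i), take $R\ll R_1\ll R'$. Write $z=\partial\gamma$, $\xi=\bar\mu\gamma$ and $f^\#\xi=\delta\eta$. The cochain $h^\#\delta\xi$ vanishes on $N_{R_1}$, so there we have $\xi=\delta(\pi^\#\eta+h^\#\xi)$. Truncating this primitive gives a finitely supported $\zeta$ such that $\xi-\delta\zeta$ vanishes on $N_{R_1}$. Then $\mu(\xi-\delta\zeta)$ is a chain outside $N_R$ with boundary $\mu\bar\mu z$, and $\mu\bar\mu z$ is homologous to $z$ outside $N_R$.

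For (ii), represent the element by $u\in P^m$ near $x$. Take $R_1\gg R$, and let $\xi$ equal the cocycle $\pi^\#u$ on $N_{R_1}$ and zero elsewhere. Then $\xi$ is supported in a ball about $f(x)$ whose radius is independent of $x$, and $\delta\xi$ is supported near the frontier of $N_{R_1}$. So $z=\partial\mu\xi$ has the required support. The difference $\bar\mu\mu\xi-\xi$ is a coboundary plus a term supported near $\delta\xi$, which $f^\#$ kills. Hence $b(z)=[f^\#\pi^\#u]=[u]$.

Let $R\ge R_0$, and let $\E$ be the set of components of $X-N_R$ not contained in $N_{R'}$. By (i), $b$ induces an injection $\Z_0\E\to D$. By (ii), the components which leave any given neighborhood of $f(G)$ already span $D$. So the injection is an isomorphism, and all members of $\E$ are deep. Since this holds for every $R\ge R_0$, the deep components are stable. By (ii), each member of the support of $D(x,1)$ meets $B(f(x),r)$. By (iii), we have a chart.

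Finally, if $x\in W_C$, then the frontier of $C$ meets $B(f(x),r)$. Conversely, if $C$ meets $B(f(x),R+1)$, choose $C'\ne C$ in $\E_x$. By (iii), $C-C'\in D(x,r')$ for a uniform $r'$, so $W_C$ meets $B(x,r')$.
\end{proof}

If $D\cong\Z$, then $G$ is a $PD(n-1)$ group and $W_C=G$. All three theorems then hold, with the pair $(G;G,G)$ and the space $G\times\Z$. {\em From now on we exclude this case.} Fix a chart $\La:D\cong\Z_0\E$, so that $|\E|\ge3$. Enlarge the generating set of $D$ so that
\begin{equation}\label{overlap}
D(x)\cap D(y)\ \text{has rank at least $2$ whenever}\ d(x,y)\le1.
\end{equation}

\begin{lemma}\label{kernel}
$D(G-N_r(W_C))=\ker\phi_C$ for all $C\in\E$ and $r\ge0$.
\end{lemma}

\begin{proof}
Let $F$ be the flat spanned by the $\Z_0\E_x$ with $x\notin N_{r+c}(W_C)$. Then $F\subset D(G-N_r(W_C))\subset\ker\phi_C$. Let $S\ne\{C\}$ be a class of $F$. The map $\E\to\E$ which fixes $S$ and sends everything else to $C$ induces a nonzero idempotent $e$ of $D$. If $x\notin N_{r+c}(W_C)$, then $e$ is $0$ or $1$ on $D(x)$. Otherwise $eD(x)$ lies in the hull of $D(x,r+c)$. So $e$ is local, and $e=1$ by Lemma \ref{scalar}. Thus $S=\E-\{C\}$ and $F=\ker\phi_C$.
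\end{proof}

\head{Thin sets.}
Write $G_d$ for the stabilizer of $d\in D$. A subset of $G$ is {\em thin} if it is covered by finitely many cosets $G_dx$ with $d\ne0$. Translates, bounded neighborhoods and finite unions of thin sets are thin. For a thin set $Y$, let $\Ga_Y$ be the graph on $\E$ in which two vertices are adjacent if they lie in a common $\E_x$ with $x\notin Y$.

\begin{lemma}\label{thin}
1. $G_d$ lies in a bounded neighborhood of $W_C$, for each $C$ in the support of $d$.

2. If $Y$ is thin, there is $r$ with $D(x)\subset D(B(x,r)-Y)$ for all $x$. In particular $D(G-Y)=D$. Moreover $\Ga_Y$ is $2$-connected.

3. A thin subgroup has homological dimension at most $n-2$.
\end{lemma}

\begin{proof}
If $d\in D(1,r)$, then $d\in D(x,r)$ for all $x\in G_d$. This gives 1.

For 2, first let $Y=G_dS$ with $S$ finite. Choose distinct $C,C'$ in the support of $d$. By 1 and Lemma \ref{kernel}, $D(G-Y)$ contains $\ker\phi_C+\ker\phi_{C'}=D$. So some $r$ works for all $x\in S$, and by translation for all $x\in Y$. Next, if $r_1$ works for $Y_1$ and $r_2$ works for $N_{r_1}(Y_2)$, then $r_1+r_2$ works for $Y_1\cup Y_2$. This gives the general case. Finally,
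$$\ker\phi_C=D(G-N_r(W_C))\subset D(G-(W_C\cup Y)),$$
so $\Ga_Y-\{C\}$ is connected for every $C$.

For 3, let $H$ be a thin subgroup. A cycle in $P_m\otimes_HM$ is determined by the $H$-homomorphism $P^m\to M$ which it defines. This homomorphism factors through $D$, and it kills $D(x)$ for $x$ outside finitely many cosets of $H$. So it is zero, by 2.
\end{proof}

\head{From a chart to a space.}
The space is obtained by attaching a collar to each $W_C$.

\begin{proposition}\label{converse}
If $G$ has a chart, then it admits a uniformly proper map to a coarse $PD(n)$ space.
\end{proposition}

\begin{proof}
{\em Step 1. Resolutions of the sets $W_C$.} Regard $\Z\E$ as a group over $G$ by means of the subgroups $\Z\E_x$. By the definition of a chart, $0\to D\to\Z\E\to\Z\to0$ is uniformly exact. The horseshoe lemma gives a resolution $S_*$ of $\Z\E$ and a degreewise split sequence
$$0\to P^{m-*}\to S_*\to P_*\to0.$$
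We build a geometric resolution $Q_*=\bigoplus_CQ_*^C$ of $\Z\E$, in which each $Q^C_*$ is a subcomplex supported in $W_C$. Start with $Q_0^C=\Z W_C$ and apply Lemma \ref{extend} repeatedly. At each step, replace each new generator by one generator for each nonzero $C$-component of its boundary, placed at a nearby point of $W_C$. Uniform exactness at $Q_0$ gives an $r_1$ such that any two points of $W_C$ are joined by a chain in $W_C$ with steps at most $r_1$, whose length is bounded in terms of their distance, uniformly in $C$.

{\em Step 2. Duality for the $W_C$.} Dualize the sequence above. We see that $S^{m-*}$ is a resolution of a group $M$ over $G$, and that there is a uniformly exact sequence
$$0\to D\stackrel{j}{\to}M\to\Z\to0.$$
The equivalence $S^{m-*}\simeq Q^{m-*}$ gives a splitting $M=\bigoplus M_C$. The projections to the $M_C$ are local, and the one to $M_C$ kills $M(x)$ when $x$ is far from $W_C$, with constants independent of $C$. By Lemma \ref{kernel}, the $C$-component of $j$ is $u\mapsto\phi_C(u)a_C$ for some $a_C\in M_C$. So $C\mapsto a_C$ defines a homomorphism $\Psi:\Z\E\to M$ which extends $j$. It is local, since $a_C$ is a component of $j(C-C')$ for distinct $C,C'\in\E_x$.

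The cokernel $\bigoplus M_C/\Z a_C$ of $\Psi$ is a quotient of $M/jD=\Z$. Hence, for a fixed $r$, it is generated by the image of $M(x,r)$ for any one $x$. By Lemma \ref{kernel} we may take $x$ arbitrarily far from $W_C$, so $M_C=\Z a_C$. Thus $\Psi$ is onto. It therefore induces a bijection on the quotients $\Z$, and is an isomorphism. Its inverse is local, because $M(x)$ involves only those $C$ for which $W_C$ is near $x$.

By the comparison theorem, $\Psi^{-1}$ is induced by a local equivalence $\Theta:Q^{m-*}\to Q_*$. The diagonal part of $\Theta$, with respect to the splittings by $\E$, is a local chain map which also induces $\Psi^{-1}$. So we may take $\Theta$ and its homotopy inverse to be diagonal. We may then replace the homotopies by their diagonal parts as well.

{\em Step 3. The space.} Let $X$ be the union of $G$ and the collars $W_C\times\{0,1,2,\dots\}$, attached at level $0$. Its edges are those of the Cayley graph, the vertical edges, and horizontal edges between points at distance at most $r_1$ in $G$. This graph has bounded valence, and $G\to X$ is a quasi-isometric embedding.

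Let $F_*$ be a resolution of $\Z$ by finitely generated free $\Z G$-modules. Let $q:Q_*\to F_*$ be a local lift of the augmentation, and let $I$ be the cellular chain complex of $[0,\infty)$. Define $C_*(X)$ by attaching $Q_*\otimes I$ to $F_*$ along $q$. By Step 1 this is a complex over $X$. It is a resolution of $\Z$: a cycle in a ball far from $G$ is filled in one of the $Q_*^C\otimes I$, and a cycle in any other ball is first pushed down to $G$.

The complex $C_c^{1-*}([0,\infty),0)$ is isomorphic to $I$. So $C_c^{n-*}(X)$ is the mapping cone of the transpose $q^*:F^{m-*}\to Q^{m-*}\subset Q^{m-*}\otimes I$, and $q^*$ induces $j$. By Step 2, this cone is locally equivalent over $X$ to the cone of
$$P^{m-*}\stackrel{i}{\to}Q_*\subset Q_*\otimes I,$$
where $i$ lifts the inclusion $D\to\Z\E$. The cone of $i:P^{m-*}\to Q_*$ is a resolution of $\Z$ over $G$. The filling argument just given shows that the displayed cone is a resolution of $\Z$ over $X$. So it is locally equivalent to $C_*(X)$.
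\end{proof}

\section{Cuts and polygons}

\head{Rings.}
A {\em ring} of length $k\ge2$ consists of distinct vertices $C_i\in\E$, its {\em joints}, and subsets $P_i\subset\E$, its {\em petals}, indexed by $i\in\Z/k$, such that:

\smallskip
(a) the joints in $P_i$ are $C_{i-1}$ and $C_i$, and every other vertex of $\E$ lies in exactly one petal;

(b) for all $x$ outside a thin set, $\E_x$ lies in a petal;

(c) every petal has an {\em interior} vertex, that is, one which is not a joint.

\smallskip
When finitely many rings are under discussion, connectedness refers to $\Ga_Y$, where $Y$ is a thin set containing their exceptional sets. If $k\ge3$, then (c) is automatic. Indeed, a petal without interior vertices contains no $\E_x$, by (\ref{overlap}), so a third joint would be a cut vertex of $\Ga_Y$.

Merging consecutive petals gives a {\em coarsening} of a ring. A {\em cut} is a ring $s$ of length $2$. We write $J(s)$ for its pair of joints. It {\em separates} two vertices if they are interior to different petals, and it separates a set if it separates two points of the set. A cut $t$ {\em crosses} $s$ if it separates $J(s)$.

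\begin{lemma}\label{rings}
1. A petal is connected, and remains so when one of its joints is removed.

2. A ring of length at least $3$ is determined, up to reindexing, by its set of joints. A cut whose joints are nonconsecutive joints of a ring is a coarsening of that ring.

3. If a cut separates two joints of a ring, then the two are coarsenings of one ring, with no further joints. In particular, crossing is symmetric.

4. Suppose that $s,t$ do not cross and $J(s)\ne J(t)$. Name their petals $P,P'$ and $Q,Q'$ so that $J(t)\subset P$ and $J(s)\subset Q$. Then $P'\subset Q$ and $Q'\subset P$.
\end{lemma}

\begin{proof}
1. By Lemma \ref{thin}, each vertex of $P_i-\{C_i\}$ is joined to $C_{i-1}$ by a path avoiding $C_i$. The path stays in $P_i$ until it arrives. The same holds with the joints exchanged, and the two connected sets share an interior vertex.

2. Each component of the complement of the joints is adjacent to exactly two joints, those of its petal. This gives the first assertion. By 1, removing two nonconsecutive joints leaves exactly two components, which gives the second.

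3. Let $t$, with petals $Q,Q'$, separate the joints $C,C'$. The two arcs of the ring from $C$ to $C'$ are connected, so each contains one joint of $t$. By 1, a petal lies in $Q$ or in $Q'$ unless a joint of $t$ is interior to it. In that case $t$ separates its two joints, and we replace it by its intersections with $Q$ and $Q'$. The result is a ring, and $t$ is a coarsening of it by 2.

4. The set $P'-J(t)$ is $P'$ with at most one joint removed. It is connected and meets $J(s)\subset Q$, so it lies in $Q$. The other inclusion is symmetric.
\end{proof}

Rings depend on the chart, but the next notion does not. A pair of subgroups $(A,A')$ of $D$ {\em splits} a subgroup which is contained in neither. Put
$$\hat A=\{x:D(x)\subset A\},\qquad \partial A=\{x:(A,A')\text{ splits }D(x)\}.$$
The pair is a {\em separation} if $A,A'$ are proper, $A\cap A'$ has rank at most $1$, and $\partial A$ is thin. By (\ref{overlap}), a ball which misses $\partial A$ then lies in $\hat A$ or in $\hat A'$. The cliques on the petals of a cut form a separation; we call them its {\em sides}.

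\begin{lemma}\label{sep}
Let $(A,A')$ be a separation. Then $A=D(\hat A-Y)$ for every thin set $Y$. There is a ring whose petals, taken alternately, span $A$ and $A'$. Its joints form the support of a generator of $A\cap A'\cong\Z$.
\end{lemma}

\begin{proof}
Put $Y'=N_c(Y\cup\partial A)$. For $x\notin Y'$, the clique $\Z_0\E_x$ lies in $D(\hat A-Y)$ or in $D(\hat A'-Y)$. The cliques of these two kinds span flats $F\subset A$ and $F'\subset A'$ with $F+F'=D$. Their incidence graph is connected. Each of its bridges ends at a leaf, since any other bridge would be a cut vertex of $\Ga_{Y'}$. It is not a star, since $F$ and $F'$ are proper. So it has a circuit, and only one, because $F\cap F'$ has rank at most $1$. The vertices and edges of this circuit are the petals and joints of a ring. The nonzero subgroup $F\cap F'$ has torsion-free quotient, so it equals $A\cap A'$. Together with $F+F'=D$, this gives $A=F$ and $A'=F'$.
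\end{proof}

In particular $\hat A$ contains arbitrarily large balls, so
\begin{equation}\label{large}
\text{$A$ contains a translate of every finitely generated subgroup of $D$.}
\end{equation}

\head{Comparing translates of the chart.}
For $g\in G$, let $g\La$ be the chart whose roots are the $g$-translates of the roots of $\La$. It has the same constant $c$. A root or clique is {\em common} if it is a root or clique of every $g\La$. The group $G$ permutes the common roots and the common cliques. Unqualified terms always refer to $\La$.

\begin{lemma}\label{two}
Let $C\in\E$, and let $\La'=g\La$ have vertex set $\E'$. There is $S\subset\E'$ such that $\pm\phi_C$ is the sum of the $\La'$-coefficients over $S$. The summands of
$$\ker\phi_C=\Z_0S\oplus\Z_0(\E'-S)$$
are flats of $\La$.
\end{lemma}

\begin{proof}
The functional $\phi_C$ is given by a nonconstant function on $\E'$. Let $S$ be one of its level sets. If $x\notin N_c(W_C)$, then $\phi_C$ kills the $\La'$-hull of $D(x)$, and so the sum of the coefficients over $S$ kills it too. By Lemma \ref{kernel} this sum is a multiple of $\phi_C$. It is surjective, so it equals $\pm\phi_C$.

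If $x\notin N_{2c}(W_C)$, the $\La'$-hull of $D(x,c)$ lies in $\ker\phi_C$, hence in one summand. So $\Z_0\E_x$ lies in that summand. These cliques span $\ker\phi_C$, so each summand is generated by roots.
\end{proof}

Thus the roots of any $g\La$ have $\La$-coefficients in $\{0,\pm1\}$. Consequently, for each $r$,
$$\Sigma_r=\{u\in D(1,r): u\text{ is a root of some }g\La\}\quad\text{is finite.}$$

The two summands in Lemma \ref{two} are complementary flats $F,F'$ of $\Z_0(\E-\{C\})$. So their incidence graph is a tree $\tau(C,g)$ with edge set $\E-\{C\}$. Let $C'$ be an edge which has other edges at both ends. It divides the remaining edges into two nonempty sets $\mathcal A,\mathcal B$. Let $\cS$ be the family of all pairs of sets
$$\mathcal A\cup\{C,C'\},\qquad \mathcal B\cup\{C,C'\}$$
obtained in this way, for all $C$, $g$ and $C'$. Call $\F\subset\E$ {\em closed} if it contains the joints $C,C'$ of every member of $\cS$ which separates it.

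\begin{lemma}\label{whitney}
1. Each member of $\cS$ is a cut. If $A,A'$ are its sides and $C,C'$ its joints, then $x^{-1}(C-C')\in\Sigma_{3c}$ for all $x\in\partial A$.

2. $\F$ is closed if and only if $\Z_0\F$ is a common clique.
\end{lemma}

\begin{proof}
Let $E\in\mathcal A$ and $E'\in\mathcal B$. We claim that the $g\La$-hull of $E-E'$ has both $C$ and $C'$ in its $\La$-support. Write $E-E'=v+v'$ with $v\in F$ and $v'\in F'$. Both $v$ and $v'$ lie in that hull. After exchanging $F$ and $F'$ if necessary, $\mathcal A\cup\{C'\}$ is a union of $F$-classes and $\mathcal A$ is a union of $F'$-classes. Summing coefficients over these two sets gives $\phi_{C'}(v)=-1$, and so $\phi_{C'}(v')=1$. Thus $C'$ is in the support. Moreover $v$ and $v'$ are both nonzero. So the hull contains a $g\La$-root from $S$ to $\E'-S$, on which $\phi_C=\pm1$. This proves the claim.

If $x\in\partial A$, we may take $E,E'\in\E_x$. The $g\La$-hull of $E-E'$ then lies in $D(x,2c)$. By the claim, $C-C'\in D(x,3c)$. Hence $\partial A$ is thin, and 1 follows.

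The claim also shows that a common clique has closed support. Conversely, let $\F$ be closed and $C\notin\F$. No edge of $\tau(C,g)$ lies between two edges of $\F$. So the edges in $\F$ share a vertex, and $\Z_0\F$ lies in $F$ or in $F'$. These are $g\La$-cliques, so $\phi_C$ kills the $g\La$-hull of $\Z_0\F$. Since this holds for all $C\notin\F$, that hull equals $\Z_0\F$.
\end{proof}

A finitely generated subgroup of $D$ lies in $D(B)$ for some ball $B$, and a separation which splits it has $\partial A\cap B\ne\emptyset$. So part 1 has the following consequence.

\begin{corollary}\label{finite}
Among the $G$-translates $(A,A')$ of the sides of members of $\cS$, those which split a given finitely generated subgroup have only finitely many different intersections $A\cap A'$.
\end{corollary}

\head{Polygons.}
Crossing generates an equivalence relation on $\cS$. If $\K$ is a class with more than one member, the set $\Pi$ of all joints of its members is a {\em polygon}. It has at least four elements.

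By Lemma \ref{rings}, each finite subfamily $\K_0\subset\K$ which is connected under crossing, and has at least two members, consists of coarsenings of a unique ring with the same joints. These rings are compatible. So every finite subset of $\Pi$ with at least three elements is the set of joints of a unique ring. We call these the {\em rings of $\Pi$}. They define a cyclic order on $\Pi$ up to reversal, and we fix an orientation.

\begin{lemma}\label{polygon}
1. A set separated by no member of $\K_0$ lies in a petal of the ring of $\K_0$. A closed set either contains $\Pi$, or lies in a petal of each ring of $\Pi$.

2. No member of $\cS-\K$ separates $\Pi$.

3. Consider the minimal closed sets among those with at least three elements. The polygons are exactly the ones with at least four elements.

4. Take rings of two distinct polygons $\Pi_1,\Pi_2$. Then $\Pi_2$ lies in a petal $P$ of the first ring, $\Pi_1$ lies in a petal $Q$ of the second, and all petals of the first other than $P$ lie in $Q$.
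\end{lemma}

\begin{proof}
1. Draw the joints on a circle, and place each other vertex in the middle of the arc of its petal. The members of $\K_0$ become chords. Suppose that no chord separates the distinct points $a,b$ of the circle. No chord joins $a$ to $b$, since every chord is crossed. So each chord has its ends in exactly one of the two closed arcs from $a$ to $b$. Crossing chords use the same arc, so all chords do. Hence the other open arc contains no joint, and $a,b$ lie in one petal. In a ring of length at least four, vertices which pairwise share a petal all share one. Finally, a closed set separated by a member of $\K$ contains the joints of that member, then the joints of the members which cross it, and so on.

2. A cut $t\in\cS-\K$ crosses no $s\in\K$. Also $J(t)\ne J(s)$, since $s$ is crossed. So each $J(s)$ lies in exactly one petal of $t$. By Lemma \ref{rings}(4), crossing members use the same petal.

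3. By 2, $\Pi$ is closed. Three points of $\Pi$ do not lie in one petal of the ring which they define, so $\Pi$ is minimal, by 1. Conversely, let $\F$ be minimal with at least four elements. A triple in $\F$ is not closed, so some $t\in\cS$ separates $\F$. If $t$ is crossed by a member of $\cS$, then $\F$ contains, and hence equals, its polygon. Otherwise a petal $Q$ of $t$ is closed, by Lemma \ref{rings}(4). Then $\F\cap Q$ contradicts minimality.

4. The petals $P,Q$ exist by 1 and 3. The set $\E-P$ is connected, misses $\Pi_2$, and meets $\Pi_1$. So it lies in $Q$, as do the joints of $P$.
\end{proof}

Let $\Om=\Om_\Pi$ be the inverse limit of the sets of petals of the rings of $\Pi$. It is compact and totally disconnected. Each clopen subset $U$ corresponds to a set of petals in any sufficiently fine ring. Put $d_{P_i}=C_i-C_{i-1}$, call $C_i$ the {\em head} of $P_i$, and define
$$D_U=\sum_{P\subset U}\Z_0P,\qquad d_U=\sum_{P\subset U}d_P.$$
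These do not depend on the ring. For every ring we have an exact sequence
\begin{equation}\label{ringseq}
0\to\Z\to\bigoplus_P\Z_0P\to D\to0,\qquad 1\mapsto(d_P)_P.
\end{equation}
So if $U$ is proper and nonempty, $(D_U,D_{U^c})$ is a separation with intersection $\Z d_U$. We say that $U$ splits a subgroup if this separation does. For a given polygon, such a $U$ is determined by $d_U$.

\begin{lemma}\label{action}
1. $G$ acts on the set of polygons, and on $\coprod\Om_\Pi$ by homeomorphisms, so that $g\Z_0\Pi=\Z_0(g\Pi)$ and $gD_U=D_{gU}$. Moreover $gd_U=\pm d_{gU}$, with a sign depending only on $g$ and $\Pi$.

2. Only finitely many translates of a given clopen set $U\subset\Om_\Pi$ split a given finitely generated subgroup of $D$.

3. One can choose, $G$-equivariantly, nested families $\N_\Pi$ of proper nonempty clopen sets which generate the clopen algebras of the $\Om_\Pi$. Each $\N_\Pi$ is closed under complements and has finitely many orbits under the stabilizer of $\Pi$.
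\end{lemma}

\begin{proof}
1. By Lemmas \ref{whitney}(2) and \ref{polygon}(3), $G$ permutes the subgroups $\Z_0\Pi$. Let $(A,A')$ be the sides of a member of $\K$, with $A\cap A'=\Z d$. Then $d$ is not a common root. By Lemma \ref{sep}, $gA$ is spanned by petals of a ring whose joints form the support of $gd$, and this support lies in $g\Pi$. If there are more than two joints, this is a ring of $g\Pi$. If there are two, they do not form a closed set. So they are separated by a member of the class of $g\Pi$, and Lemma \ref{rings}(2) applies. In either case $gA=D_U$ for a clopen set $U\subset\Om_{g\Pi}$.

By Lemma \ref{sep}, $U\mapsto\hat D_U$ embeds the clopen algebra of $\Om_\Pi$ in the Boolean algebra of subsets of $G$ modulo thin sets, and $D_U$ is recovered from the image of $U$. The clopen algebra is generated by the sides of members of $\K$, by Lemma \ref{polygon}(1). Hence translation by $g$ carries it into the algebra of $g\Pi$, and $g^{-1}$ gives the inverse. Stone duality gives the action. The sign is constant because the only relation among the $d_P$ of a ring is $\sum d_P=0$.

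2. Let $\mathcal W$ consist of the translates of those clopen sets which are sides of crossed members of $\cS$. For $U\in\mathcal W$, the smallest common clique containing $d_U$ is that of its polygon, so $d_U$ determines $U$. For such $U$, the assertion is therefore Corollary \ref{finite}.

If two clopen sets $U,U'$ cross, then $U'$ splits $\Z d_U$, by (\ref{ringseq}). It follows that the sides of crossing members of $\K$, and hence of all members of $\K$, have commensurable stabilizers. Now let $U$ be a union of petals of the ring of some $\K_0$. If $gU$ splits $F$, then by Lemma \ref{polygon}(1) so does $gU'$, for a side $U'$ of some member of $\K_0$. There are finitely many possibilities for $gU'$, and by commensurability each allows finitely many $gU$.

3. By Lemma \ref{whitney}(1), the elements $d_U$, $U\in\mathcal W$, lie in $G\Sigma_{3c}$. So $\mathcal W$ has finitely many orbits. By 2, each member crosses boundedly many others. The members between $U$ and $U'\supset U$ all split the subgroup generated by an element of $D_U-\Z d_U$ and an element of $D_{U'^c}-\Z d_{U'}$. So they are finite in number. Apply Lemma \ref{nested} to one polygon in each orbit. Keep finitely many orbits of the resulting family which generate, and translate.
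\end{proof}

\section{Straightening a chart}\label{straight}

We want to reorder the petals of each polygon so that the $d_U$, $U\in\N_\Pi$, become roots. These elements and the common roots need not generate $D$, because other vertices can be attached to an infinite polygon at a limit point of $\Om$. We deal with such points first.

\head{Cusps.}
A point $\om\in\Om_\Pi$ selects a petal in each ring of $\Pi$. Let $\E_\om$ be the set of vertices outside $\Pi$ which lie in all these petals. The sets $\E_\om$ are disjoint and cover $\E-\Pi$. Call $\om$ a {\em cusp} if $\E_\om\ne\emptyset$ and no vertex of $\Pi$ lies in all these petals.

Cutting the cyclic order at $\om$ orders both $\Pi$ and $\Om-\{\om\}$ linearly. At a cusp, $\Pi$ has no first or last element. For $C\in\Pi$, let $L_C$ be the part of $\Om-\{\om\}$ which precedes $C$. Put
$$M_\om=\Z_0(\Pi\cup\E_\om)=\bigcap_{U\ni\om}(D_U+\Z_0\Pi),\qquad
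\rho_\om(u)=\sum_{C\in\Pi}\phi_C(u)1_{L_C}\quad(u\in M_\om).$$
The function $\rho_\om(u)$ on $\Om-\{\om\}$ can be described without the chart. Suppose that $U_0\ni\om,U_1,\dots,U_k$ is a clopen partition of $\Om$, and that $\rho_\om(u)=a_i$ on $U_i$ for $i\ge1$. Then
$$u-\sum_{i\ge1}a_id_{U_i}\in D_{U_0},$$
as one sees in a sufficiently fine ring. By (\ref{ringseq}), this condition determines the $a_i$ up to a common constant. Hence $gM_\om=M_{g\om}$, and
\begin{equation}\label{rho}
\rho_{g\om}(gu)\circ g=\pm\rho_\om(u)+\text{constant}.
\end{equation}
The point $\om$ is a cusp exactly when some $\rho_\om(u)$ is not constant near $\om$. So $G$ permutes the cusps. At a cusp, the functions $1_{L_C}$ are independent modulo constants. Thus $\Z_0\E_\om$ consists of those $u$ for which $\rho_\om(u)$ is constant, and $g\Z_0\E_\om=\Z_0\E_{g\om}$.

A {\em half} at a cusp $\om$ is a subset $L\subset\Om-\{\om\}$ which differs from some $L_C$ by a compact open set. Then $1_L=\sum a_C1_{L_C}$ is a finite sum with $\sum a_C=1$, and we put
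$$[L]=\sum a_CC\in\Z\Pi.$$
Note that $[L\sqcup U]=[L]+d_U$ for compact open $U$. Apply (\ref{rho}) to $[L]-E$, with $E\in\E_\om$. It shows that either $gL$ or its complement in $\Om_{g\Pi}-\{g\om\}$ is a half at $g\om$. We denote this half by $g\cdot L$. Which of the two cases occurs does not depend on $L$.

Fix $E\in\E_\om$ and $C\in\Pi$. Let $U\in\N_\Pi$ miss $\om$, and choose $a\in D_U-\Z d_U$. The members of $\N_\Pi$ which contain $U$ and miss $\om$ all split $\langle a,C-E\rangle$, so they are finite in number. Hence the maximal members which miss $\om$ partition $\Om-\{\om\}$. We call them the {\em branches} at $\om$.

\begin{lemma}\label{chain}
One can choose, $G$-equivariantly, a nonempty chain $\mathcal C_\om$ of halves at each cusp $\om$, all of which are unions of branches.
\end{lemma}

\begin{proof}
A branch which meets both $L_C$ and its complement splits $\Z(C-E)$. There are finitely many such branches, so some half $L$ is a union of branches. Let $\mathcal L$ be its orbit under the stabilizer $H$ of $\om$. We claim that for any $C<C'$ in $\Pi$,
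\begin{equation}\label{escape}
\text{all but finitely many $L'\in\mathcal L$ satisfy $L'\subset L_C$ or $L'\supset L_{C'}$.}
\end{equation}

Choose $r$ with $u=[L]-E\in D(1,r)$. For $L'=g\cdot L$, let $C_-\le C_+$ be the first and last vertices in $[L']$. Then $L_{C_-}\subset L'\subset L_{C_+}$. By (\ref{rho}), both vertices lie in the support of $gu$. So either they are equal, or $g^{-1}(C_+-C_-)\in\Sigma_{r+c}$. Hence the arcs $L_{C_+}-L_{C_-}$ lie in finitely many orbits of clopen sets.

An exception to (\ref{escape}) has $C_+>C$ and $C_-<C'$. If in addition $C_-<C$ or $C_+>C'$, its arc splits $\langle C-E,C'-E\rangle$. By Lemma \ref{action}(2), there are finitely many such arcs. So all exceptions agree with $L_C$ outside one compact subset of $\Om-\{\om\}$. This subset meets finitely many branches, and (\ref{escape}) follows.

Choose $y_0\ne\om$ outside $L$, and define on $\Om-\{\om\}$
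$$h(y)=\sum_{L'\in\mathcal L}\big(1_{L'}(y_0)-1_{L'}(y)\big).$$
The sum is finite by (\ref{escape}). The function $h$ is constant on branches, and $h\circ g=\pm h+\text{integer}$ for $g\in H$. The sign is negative exactly when $g\cdot L\ne gL$. By (\ref{escape}), every sufficiently early $y$ lies in $L$ and in all members which contain $y_0$. Every sufficiently late $y$ lies in no member which misses $y_0$. So $\{h<-\frac12\}$ is a half. Let $\mathcal C_\om$ consist of those sets $\{h<t\}$, $t\in\frac12+\Z$, which are halves. This chain is $H$-invariant. Translate it to the other cusps in the orbit of $\om$.
\end{proof}

\head{An invariant generating set.}
An {\em atom} is a polygon or a single vertex. Two disjoint atoms $\al,\be$ are {\em linked} if $\al\cup\be$ is closed and, whenever one of them is a polygon, the other lies in $\E_\om$ for a cusp $\om$ of that polygon. A {\em connector} for such a pair is an element $a-b\in D$, where $a$ is $\al$ itself if $\al$ is a vertex, and $a=[L]$ with $L\in\mathcal C_\om$ if $\al$ is a polygon; $b$ is chosen from $\be$ in the same way. The connectors between two vertices are exactly the common roots.

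Let $\R$ consist of all connectors and all $d_U$ with $U\in\N_\Pi$.

\begin{lemma}\label{span}
$\R$ is $G$-invariant and generates $D$.
\end{lemma}

\begin{proof}
The $d_U$ and the common roots are permuted by $G$. Suppose that $\al$ is a polygon linked to $\be\subset\E_\om$. Then $g\Z_0(\al\cup\be)$ is a common clique between $\Z_0(g\al)$ and $M_{g\om}$. So it is $\Z_0(g\al\cup\be')$ with $\be'\subset\E_{g\om}$. If $\be$ is a vertex, so is $\be'$, since the quotient by $\Z_0(g\al)$ has rank one. If $\be$ is a polygon, intersecting with $\Z_0\E_{g\om}$ gives $\be'=g\be$. Thus $g\al$ and $\be'$ are linked. The connector generates the group of those $u\in\Z_0(\al\cup\be)$ for which $\rho_\om(u)$ is a multiple of $1_L$ modulo constants, with the same condition for $\be$ if $\be$ is a polygon. Invariance now follows from (\ref{rho}).

Since $\N_\Pi$ is nested, its indicator functions and $1$ span a ring, which contains the indicator of every clopen set. So $\Z_0\Pi$ lies in the span of $\R$. We must show that, for any two atoms $\al,\be$, the difference of a point of $\al$ and a point of $\be$ lies in this span.

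Consider the cuts in $\cS$ which separate a point of $\al$ from a point of $\be$, and which do not belong to the class of $\al$ or of $\be$. Let $\nu(\al,\be)$ be the number of their pairs of joints. By Lemma \ref{polygon}(2), such a cut has $\al$ and $\be$ in opposite petals. So it still separates $\al\cup\be$ when each polygon is replaced by three of its points. By Corollary \ref{finite}, $\nu(\al,\be)$ is finite. We use induction on it.

Suppose that $t$ is such a cut, with petals $Q\supset\al$ and $Q'\supset\be$. Let $\gamma$ be the polygon of $t$ if it has one, and a joint of $t$ otherwise. Let $s$ be a cut counted for $(\al,\gamma)$, with petals $P'\supset\al$ and $P\supset\gamma$. Then $s$ does not cross $t$, $J(s)\ne J(t)$, and $J(t)\subset P$. Since $P'$ has an interior vertex in $Q$, Lemma \ref{rings}(4) gives $P'\subset Q$ and $\be\subset Q'\subset P$. So $s$ is not in the class of $\be$, and it is counted for $(\al,\be)$. Thus $\nu(\al,\gamma)<\nu(\al,\be)$. The same holds for $\nu(\gamma,\be)$, and the induction step follows.

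Suppose that $\nu(\al,\be)=0$, so that $\al\cup\be$ is closed. We may assume that the atoms are disjoint. If $\al$ is a polygon, then $\be$ lies in a single $\E_\om$. If $\om$ is not a cusp, replace $\al$ by a vertex of it which lies in all petals at $\om$. This keeps $\nu=0$. Do the same for $\be$. Now the atoms are linked, and a connector finishes the proof.
\end{proof}

\head{Reordering the petals.}
Let $\mathbb A\subset\Z\E$ be the set of elements of augmentation $1$. A {\em frame} is an affine basis $V$ of $\mathbb A$, that is, a subset for which the natural map $\Z_0V\to D$ is an isomorphism.

\begin{lemma}\label{frame}
Every finite subset $\R'\subset\R$ consists of roots of some frame.
\end{lemma}

\begin{proof}
{\em Step 1. Choice of rings and cyclic orders.} Let $\Pi$ be one of the finitely many polygons used to define the elements of $\R'$. These use a finite set $\N'\subset\N_\Pi$, finitely many cusps, and a finite chain $L_1\subsetneq\dots\subsetneq L_q$ at each cusp. For each two of these cusps, add to $\N'$ the branch at either one which contains the other. Close $\N'$ under complements.

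For each cusp $\om$ choose a petal $P_\om$ at $\om$, with head $C$. Take it so small that it is properly contained in each member of $\N'$ which contains $\om$, that $L_i\cap P_\om=L_C$ for all $i$, and that the parts of the partition
\begin{equation}\label{parts}
P_\om,\quad L_1-P_\om,\quad L_2-L_1,\quad\dots,\quad L_q-L_{q-1},\quad \Om-(L_q\cup P_\om)
\end{equation}
are nonempty. Each member of $\N'$ which misses $\om$ lies in a branch, and hence in a single part. If $\om'$ is another of the cusps, the branch at $\om$ containing $\om'$ and the branch at $\om'$ containing $\om$ together cover $\Om$, by maximality. Therefore all the parts, for all the cusps, form a nested family together with $\N'$.

Choose a ring of $\Pi$ in which all these sets are unions of petals and each $P_\om$ is a single petal. The nested family is dual to a finite tree whose leaves are the petals. Each partition (\ref{parts}) is the partition at a vertex of this tree, and different cusps give different vertices. Embed the tree in the plane with the order (\ref{parts}) at these vertices. We obtain a new cyclic order on the petals. In it each member of $\N'$ is an interval, and the parts (\ref{parts}) are consecutive intervals.

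{\em Step 2. One move.} Suppose that $V$ is a frame which contains $\Pi$, and in which each $\Z_0P$ is a clique $\Z_0V_P$. By (\ref{ringseq}), the sets $V_P$ cover $V$ and meet only at the joints, as in the ring. Translate the $V_P$ so that they follow one another, head to tail, in the new cyclic order. They close up, since $\sum d_P=0$. Their union is again a frame, by (\ref{ringseq}).

A clique which lies in some $\Z_0P$, or which contains all the $d_P$, remains a clique. Say that $Z\subset\mathbb A$ {\em occurs} in a frame if the frame contains a translate of $Z$. If $Z$ occurs in $V$ and its differences lie in one $\Z_0P$, then $Z$ occurs in the new frame. The $d_U$, $U\in\N'$, become roots. If we hold $V_{P_\om}$ fixed, then each $[L_i]$ becomes a vertex.

{\em Step 3. All the moves.} Start from the frame $\E$, and make the move for each polygon in turn, translating the frame as needed. This is possible by Lemma \ref{polygon}(4). Indeed, each other polygon lies in a petal of the ring being moved. Each petal of its ring either lies in such a petal or contains the polygon being moved. For the same reason, once $d_U$ has become a root, it stays one.

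Let $a-b\in\R'$ be a connector for $\al,\be$. We check that $\al\cup\be$ contains no third polygon. Such a polygon would meet both atoms, by minimality. If $\al$, say, is a polygon, the third polygon would then lie in every petal at the cusp $\om$, and so miss $\al$. By Lemma \ref{polygon}(1), $\al\cup\be$ therefore lies in a petal of the ring of every third polygon.

The set $\al\cup\be$ occurs initially. The move for $\al$, if there is one, holds the part coming from $\be$ fixed and lets us replace $\al$ by $\{a\}$. The move for $\be$ likewise lets us replace $\be$ by $\{b\}$. The other moves preserve occurrence of these sets, whose differences lie in $\Z_0(\al\cup\be)$. At the end $\{a,b\}$ occurs, so $a-b$ is a root.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{rigid} and \ref{lerf}}

\begin{lemma}\label{graphchart}
Let $D\cong\Z_0V$ be an isomorphism of abelian groups, and let $\Sigma$ be a finite generating set of the module $D$ such that $G\Sigma$ consists of roots. Then the graph with edges $G\Sigma$ is $2$-connected, and the isomorphism is a chart.
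\end{lemma}

\begin{proof}
The graph is connected, since its edges generate. If it had a cut vertex, collapsing one side to that vertex would send each edge to itself or to $0$. This endomorphism of $D$ would be local and not scalar, contrary to Lemma \ref{scalar}. So the edges $B(1,1)\Sigma$ lie in a finite $2$-connected subgraph $\Ga_0$. Any two edges of $\Ga_0$ lie on a circuit of $\Ga_0$. The group $G$ preserves circuits, which are the minimal dependent sets of edges. So the edges $x\Ga_0$ form a connected graph, and span a clique. For the generating set $\Sigma$, this clique lies between $D(x,1)$ and $D(x,c)$, with $c$ independent of $x$.
\end{proof}

\head{The proof of Theorem \ref{main}.}
If 2 holds, finitely many of the invariant roots generate the module $D$. Lemma \ref{graphchart} and Proposition \ref{converse} then give 1.

If 1 holds, Proposition \ref{alexander} gives a chart, and Lemma \ref{span} gives the invariant generating set $\R=-\R$. Exhaust $\R$ by finite symmetric subsets. By Lemma \ref{frame}, each is the set of oriented edges of a graph whose cycles are exactly its linear relations in $D$. Such a graph is encoded by the equivalence relation ``having the same head''. A diagonal argument gives an equivalence relation of this kind on all of $\R$. So $D$ is the group of $1$-chains modulo cycles of a graph with oriented edges $\R$. Make the graph connected by identifying one vertex from each component. If $V$ is its vertex set, the boundary map gives $D\cong\Z_0V$, and $\R$ consists of roots. \qed

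\head{A tree of pieces.}
Suppose that the common roots of our chart generate $D$. Let $\Ga$ be the graph on $\E$ whose oriented edges are the common roots. So two vertices are adjacent exactly when no member of $\cS$ separates them. By Lemma \ref{graphchart}, $\Ga$ is $2$-connected. A {\em piece} is a polygon, or a maximal complete subgraph with at least three vertices. Let $T$ be the bipartite graph whose vertices are the pieces and the edges of $\Ga$, with adjacency given by inclusion.

\begin{lemma}\label{pieces}
The polygons are the induced circuits of $\Ga$ of length at least $4$. The cycles of $\Ga$ are generated by those lying in pieces. The graph $T$ is a tree on which $G$ acts.
\end{lemma}

\begin{proof}
A circuit which is separated by a member of $\cS$ contains both its joints. So a circuit through the joints of a crossed member contains its whole polygon $\Pi$, and $\Pi$ is finite. By Lemma \ref{polygon}(1,2), two vertices of $\Pi$ are adjacent exactly when they are consecutive. Conversely, take an induced circuit of length at least $4$. Two nonconsecutive vertices are separated by some $t\in\cS$. The joints of $t$ are nonconsecutive vertices of the circuit, so $t$ is crossed. The circuit therefore contains, and equals, a polygon.

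Any two edges lie on a circuit, and a circuit can be divided along chords into induced circuits. This proves the assertion about cycles, and shows that $T$ is connected.

Let two pieces share the edge $e$. We claim that some cut, whose joints are the ends of $e$, has these pieces in different petals and separates no piece. If one of them is a polygon, take the ring on all its vertices, and merge all petals but the one at $e$. The claim then follows from Lemma \ref{polygon}(1). If both are complete, then by maximality some $t\in\cS$ has them in different petals. Its joints are the ends of $e$. So $t$ is not crossed, and it separates no piece. This proves the claim. Pieces in different petals of the cut share no edge other than $e$. Hence no circuit of $T$ passes through $e$, and $T$ is a tree.

Finally, $G$ permutes the edges and the polygons. If $\F$ is complete with $k$ vertices, then $g\Z_0\F$ is a clique of rank $k-1$ which contains $k(k-1)$ common roots. So $G$ permutes the complete subgraphs too.
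\end{proof}

\head{The proof of Theorem \ref{rigid}.}
Use the chart of Proposition \ref{alexander}. Suppose first that $G$ preserves its roots. Lemma \ref{pair} gives the $PD(n)$ pair and an action on $\E$, and $gW_C=W_{gC}$. Since $\E_1$ is finite, $G$ has finitely many orbits of pairs $(x,C)$ with $x\in W_C$. So $\E/G$ is finite, and $W_C$ is a finite union of right cosets of the stabilizer of $C$. With Proposition \ref{alexander}, this gives alternative 1.

This case includes orbit maps. For an orbit map, each $g\in G$ permutes the deep components, and $gW_C$ is at finite Hausdorff distance from $W_{g(C)}$. By Lemma \ref{kernel}, $g$ permutes the subgroups $\ker\phi_C$. The roots are the generators of the intersections of all but two of these, so $g$ preserves them.

Now suppose that some root is not common, so that $\cS\ne\emptyset$. We find a $G$-tree without a fixed point in which each edge stabilizer preserves a pair $\pm d$, with $0\ne d\in D$. Alternative 2 then follows from Lemma \ref{thin}. Note that $G$ itself preserves no such pair, since it is not thin.

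If there are no polygons, the common roots generate $D$, by Lemma \ref{span}. We take the tree $T$. It remains to see that $G$ preserves no piece $\F$. The subgroup $\Z_0\F$ has rank at least $2$, and lies in one side of a given member of $\cS$. If it were invariant, (\ref{large}) would put a subgroup of rank $2$ in both sides.

If there is a polygon, choose $U\in\N_\Pi$. Consider the translates of $(D_U,D_{U^c})$ and their reverses. Order them by $(A,A')\le(B,B')$ if $A\subset B$ and $B'\subset A'$. Any two are comparable after reversals. Within one polygon this holds because $\N_\Pi$ is nested, and for different polygons it follows from Lemma \ref{polygon}(4). No pair is below both another pair and its reverse, since each side has rank at least $2$. Intervals are finite, as in the proof of Lemma \ref{action}(3). By \cite[Theorem 2.1]{Du}, a poset with these properties is the set of oriented edges of a tree.

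Suppose that $G$ fixes a vertex of this tree. Then $G$ permutes the separations $(A,A')$ at that vertex, oriented so that $A\subset B'$ for any two distinct ones $(A,A'),(B,B')$. Choose $a\in A-A'$ and $a'\in A'-A$. By (\ref{large}), there is $g$ with $ga,ga'\in A$. If $g$ fixes $(A,A')$, then $a'\in A$. Otherwise $A\subset gA'$, and $a\in A'$. Both are impossible. \qed

\head{The proof of Theorem \ref{lerf}.}
The ambient group of a $PD(n)$ pair is a subgroup of its double, which is a $PD(n)$ group. This gives one implication. For the other, Theorem \ref{main} and Lemma \ref{graphchart} give a chart whose common roots generate $D$. Let $T$ be its tree of pieces.

{\em Step 1. Realizations.} A {\em realization} of a piece $\F$ is an isomorphism $\Z_0\F\cong\Z_0V$ under which its edges are roots, up to renaming $V$. A polygon has finitely many realizations. A complete piece has two: by the count at the end of Lemma \ref{pieces}, its edges are all the roots of $V$. The group $G$ permutes the realizations of pieces.

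Suppose that realizations are chosen for the pieces in a finite subtree of $T$. Glue them along their common edges, head to head and tail to tail. By Lemma \ref{pieces}, the cycles of the resulting graph are exactly the linear relations among its edges in $D$. So the difference of the heads of two oriented edges is an element of $D$. It depends only on the realizations along the path in $T$ between these edges.

{\em Step 2. Local choices.} Let $\Sigma=-\Sigma$ be a finite set of common roots which generates the module $D$. This module is finitely presented, and $G$ is of type $FP_2$. So we can choose $r\ge1$ such that:

\smallskip
(a) the first homology of the Cayley graph is generated by loops in balls of radius $r$;

(b) the relations among the generators $x\sigma$, $(x,\sigma)\in G\times\Sigma$, are generated by relations supported over balls of radius $r$;

(c) the edges $B(1,1)\Sigma$ lie in a $2$-connected subgraph with edges in $B(1,r)\Sigma$.

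\smallskip
Let $T_0\subset T$ be the finite subtree spanned by $B(1,r)\Sigma$. Consider the pairs $(x,\F)$, where $x\in G$ and $\F$ is a piece in $xT_0$. Join $(x,\F)$ to $(y,\F)$ when $d(x,y)\le r$. This is a locally finite graph, on which $G$ acts freely with finitely many vertex orbits. So there are finitely many orbits of components, and their stabilizers are finitely generated.

A finite index subgroup of each such stabilizer fixes all realizations of the corresponding piece. By subgroup separability, there is a normal subgroup $G'$ of finite index whose intersection with each stabilizer fixes these realizations. We can therefore choose a realization for each component, $G'$-equivariantly. For each $x$ this gives realizations $\kappa_x$ of the pieces in $xT_0$. If $d(x,y)\le r$, then $\kappa_x$ and $\kappa_y$ agree where both are defined.

{\em Step 3. Gluing.} Let $Z$ be the graph on $G\times\Sigma$ in which $(x,\sigma)$ and $(y,\sigma')$ are adjacent when $d(x,y)\le1$. Assign to this edge the head of $y\sigma'$ minus the head of $x\sigma$, computed using $\kappa_x$. By Steps 1 and 2, any $\kappa_z$ with $x,y\in B(z,r)$ gives the same value. So this $D$-valued cochain vanishes on loops lying over balls of radius $r$. By (a), it is the coboundary of a function $b:G\times\Sigma\to D$. Over each ball $B(z,r)$, the function $b$ is the head map of $\kappa_z$, up to a translation.

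Let $V\subset D$ be the image of $b$, and write $\langle v\rangle$ for the basis element of $\Z V$ given by $v\in V$. Define
$$\iota:D\to\Z_0V,\qquad \iota(x\sigma)=\langle b(x,\sigma)\rangle-\langle b(x,-\sigma)\rangle.$$
A relation supported over $B(z,r)$ is a cycle in the graph given by $\kappa_z$. So $\iota$ is well defined, by (b). The natural map $\Z_0V\to D$ is a left inverse of $\iota$. The $x$-translate of the subgraph in (c) is connected in the graph given by $\kappa_x$, since it has the same circuits. So the image of $\iota$ contains $\langle b(p)\rangle-\langle b(p')\rangle$ for all adjacent vertices $p,p'$ of $Z$. Hence $\iota$ is an isomorphism.

Our cochain is $G'$-equivariant. So for $g\in G'$, the difference $gb(x,\sigma)-b(gx,\sigma)$ does not depend on $(x,\sigma)$. Thus $G'$ preserves the set of all roots of $\Z_0V$. Now $G'$ is an $(n-1)$-dimensional duality group with dualizing module $D$, and Lemma \ref{pair} applies. \qed

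\section{Applications}\label{appl}

\head{Graphs of $PD(n-2)$ groups.}
Let $G$ act cocompactly and without inversions on an infinite locally finite tree without leaves, with $PD(n-2)$ stabilizers. The Mayer--Vietoris sequence shows that $G$ is an $(n-1)$-dimensional duality group. It also presents $D$, with one generator for each edge $e$, permuted by $G$ up to sign, and one relation $\sum_{e\ni v}\pm e=0$ for each vertex $v$. Realize each relation by a circuit, in any cyclic order, and glue these circuits along their common edges. The resulting graph satisfies condition 2 of Theorem \ref{main}. So every such group maps uniformly properly to a coarse $PD(n)$ space. For Baumslag--Solitar groups this was observed in \cite{KK}.

\head{The hypotheses are needed.}
The group $BS(1,2)$ is of the kind just considered. It is solvable and contains no $\Z^2$, so it contains no $PD(2)$ group. Hence none of its subgroups is the ambient group of a $PD(3)$ pair. So alternative 2 cannot be removed from Theorem \ref{rigid}, and separability cannot be removed from Theorem \ref{lerf}.

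The higher genus Baumslag--Solitar groups $G_g(p,q)$ of \cite{KK}, with $p\ne\pm q$, are hyperbolic graphs of free groups with cyclic edge groups. So they are subgroup separable \cite{Wi}. As shown in \cite{KK}, they are virtually $3$-manifold groups, but they do not act freely on any simplicial coarse $PD(3)$ space. If one were the ambient group of a $PD(3)$ pair, the double would have a finite Eilenberg--MacLane complex, whose universal cover would provide such an action. So the passage to a finite index subgroup in Theorem \ref{lerf} is necessary.

\head{Quasi-isometries.}
Let $M$ be a compact aspherical $n$-manifold with nonempty, aspherical, $\pi_1$-injective boundary. Let $G$ be an $(n-1)$-dimensional duality group which is quasi-isometric to $\pi_1(M)$, or which merely maps to it uniformly properly. Our theorems apply, with the fundamental group of the double of $M$ as target. If $G$ does not split over a subgroup of homological dimension at most $n-2$, it is the ambient group of a $PD(n)$ pair. If $G$ is subgroup separable, the same holds for a subgroup of finite index.

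\end{document}
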